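# A short proof that Gutkin billiard tables in dimension at least three are spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy proved that a smooth, positively curved, closed convex hypersurface in $\mathbb R^d$, $d\ge3$, is a sphere if every chord that meets it at a fixed acute angle at one end meets it at the same angle at the other end. We give a short proof that treats all dimensions at once. Its tools are the Lagrange multiplier rule and uniqueness for a scalar differential equation. The key observation is that the chords leaving a point over two opposite tangent directions have equal length. The argument is local, needs only $C^2$ regularity, and removes the curvature assumption from the theorem.

## 1. Introduction

Let $S$ be the boundary of a convex body in $\mathbb R^d$, that is, of a compact convex set with nonempty interior. Assume that $S$ is of class $C^2$, and fix $\delta\in(0,\pi/2)$. We say that $S$ has the *Gutkin property at $p\in S$* if every chord $[p,q]$ that makes the angle $\delta$ with $T_pS$ also makes the angle $\delta$ with $T_qS$.

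### Known results

In the plane, Gutkin [3] showed that noncircular curves with this property at every point exist exactly when $\tan j\delta=j\tan\delta$ for some integer $j>3$.

The higher-dimensional problem was solved by Bialy, for smooth $S$ with positive principal curvatures. In [1, Theorems 1.1 and 1.2] he proved that $S$ is a sphere if $d=3$. For $d>3$ he proved that $S$ is a sphere unless $\delta$ solves Gutkin's equation with $j$ odd. In that case he showed that $S$ has constant width and that its geodesics in principal directions are planar Gutkin curves. In [2] he excluded the remaining case, so that $S$ is a sphere for every $d\ge3$.

The proof in [1, 2] is the only earlier one that I know. It has three parts.

1. The symplectic properties of the billiard map show that the chords carry geodesics to geodesics. A Frenet frame computation gives a differential equation for the torsion, which implies that geodesics tangent to a principal direction are planar.
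2. For $d=3$, curvature-line coordinates show that the metric is flat near a non-umbilic point, contradicting positive curvature.
3. For $d>3$, one first proves that $S$ has constant width. Three lemmas on planar Gutkin curves of constant width, a quadratic equation for the principal curvatures, and a case distinction involving antipodal points then complete the proof.

### What is new

We give a new proof of Bialy's theorem, under weaker hypotheses.

**Theorem 1.** *Let $d\ge3$ and $0<\delta<\pi/2$. If the $C^2$ boundary $S$ of a convex body in $\mathbb R^d$ has the Gutkin property at every point, then $S$ is a round sphere.*

This contains Theorems 1.1 and 1.2 of [1] and the main theorem of [2]. (The result of [1] on total integrability in the plane is independent of these and is not discussed here.) Theorem 1 follows quickly from a local statement, which appears to be new.

**Theorem 2.** *Let $d\ge3$ and $0<\delta<\pi/2$. Suppose that the $C^2$ boundary $S$ of a convex body in $\mathbb R^d$ has the Gutkin property at every point of an open set $U\subset S$. Then at each point of $U$, all the nonzero principal curvatures are equal.*

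The proof replaces all three parts above by a study of one function, the length $\ell(p,v)$ of the chord leaving $p$ at the angle $\delta$ over the unit tangent vector $v$. We compute its first derivative when $v$ turns and when $p$ slides along $v$. Turning shows that $\ell(p,-v)=\ell(p,v)$. This symmetry forces the sliding derivative to vanish, and the equality of the curvatures can then be read off. No curvature is ever differentiated along $S$, and no result of [1, 2, 3] is used.

## 2. Proof of Theorem 2

### Notation

Put $s=\sin\delta$ and $c=\cos\delta$. Both are positive. Let $n$ be the inner unit normal of $S$, and let $A=-dn$ be the shape operator, a symmetric operator on each tangent space. Unless another point is indicated, $n$ and $A$ are taken at $p$.

For $p\in U$ and a unit vector $v\in T_pS$, set
$$
k=\langle Av,v\rangle,\qquad u=cv+sn .
$$
The ray from $p$ in the direction $u$ enters the interior of the body. By convexity it leaves the body transversally, at a single point
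$$
q=p+\ell u,\qquad \ell=\ell(p,v)>0 .
$$
By the implicit function theorem, $\ell$ is a $C^1$ function of $(p,v)$.

The Gutkin property says that the outer normal at $q$ has the form
$$
-n(q)=su+cb,\qquad |b|=1,\quad b\perp u .
$$
The vector $b$ depends continuously on $(p,v)$. When $(p,v)$ moves along a $C^1$ curve, $q$ stays on $S$, so
$$
\langle \dot q,\,su+cb\rangle=0. \tag{1}
$$

Finally, for a real number $y$ define
$$
W(v,y)=(yAv-sv)-\frac cs\,(yk-s)\,n ,
$$
and write $W$ for $W(v,\ell)$. Then $\langle W,u\rangle=c(\ell k-s)-c(\ell k-s)=0$. The tangential part of $W(v,y)$ is odd in $v$ and its normal part is even, so
$$
|W(-v,y)|=|W(v,y)|. \tag{2}
$$

### Step 1. The normal at the far end of the chord

We claim that
$$
W=\mu b\quad\text{for some real }\mu=\mu(p,v)\ne0. \tag{3}
$$

For $(x,z)\in S\times S$ near $(p,q)$, consider the $C^1$ functions
$$
f(x,z)=\langle n(x),z-x\rangle-s|z-x|,\qquad g(x,z)=\langle n(z),x-z\rangle-s|z-x| .
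$$
By the Gutkin property, $g=0$ wherever $f=0$. For $\xi\in T_pS$ and $\eta\in T_qS$, differentiation at $(p,q)$ gives
$$
\begin{aligned}
df(\xi,0)&=-\ell\langle A\xi,u\rangle+s\langle u,\xi\rangle=-c\,\langle W,\xi\rangle,\\
dg(\xi,0)&=\langle n(q)+su,\xi\rangle=-c\,\langle b,\xi\rangle,\\
df(0,\eta)&=\langle n-su,\eta\rangle .
\end{aligned}
$$
The chord is transversal to $S$ at both ends. Hence a nonzero vector orthogonal to $u$ cannot be orthogonal to $T_pS$ or to $T_qS$. Applying this to $b$ and to $n-su$, we get $dg\neq0$ and $df\ne0$.

The Lagrange multiplier rule now gives $df=\mu\,dg$ with $\mu\ne0$. Therefore $W-\mu b$ is orthogonal to $T_pS$. It is also orthogonal to $u$, so it vanishes. This proves (3).

The function $\mu=\langle W,b\rangle$ is continuous and nowhere zero. The unit sphere of $T_pS$ is connected, because $d\ge3$. Hence
$$
\mu=\varepsilon\,|W|,\quad\text{with a sign }\varepsilon=\pm1\text{ independent of }v. \tag{4}
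$$

### Step 2. Two derivatives of the chord length

*Turning.* Fix $p$ and let $v$ move on the unit sphere of $T_pS$. Then $\dot q=\dot\ell u+c\ell\dot v$, and $\dot v$ is orthogonal to $v$, $n$ and $u$. So (1) becomes
$$
s\dot\ell+c^2\ell\,\langle b,\dot v\rangle=0 .
$$
By (3), $\mu\langle b,\dot v\rangle=\ell\langle Av,\dot v\rangle=\ell\dot k/2$. Thus
$$
\frac{d}{dt}\Big(\frac{2s}{\ell}\Big)=\frac{c^2}{\mu}\,\dot k. \tag{5}
$$

*Sliding.* Let $\gamma$ be the section of $S$ by the plane through $p$ spanned by $v$ and $n$. Parametrize it by arc length, so that $\gamma(0)=p$, $\dot\gamma(0)=v$ and $\ddot\gamma(0)=kn$. Move $(p,v)$ along $(\gamma(t),\dot\gamma(t))$. At $t=0$ we have $\dot u=ckn-sAv$, and so
$$
\dot q=v+\dot\ell u+\ell\,(ckn-sAv)=(\dot\ell+c)\,u-sW .
$$
By (1) and (3), $s(\dot\ell+c)-sc\mu=0$. That is,
$$
\frac{d}{dt}\Big|_{t=0}\ell\big(\gamma(t),\dot\gamma(t)\big)=c\,\big(\mu(p,v)-1\big). \tag{6}
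$$

### Step 3. Opposite directions give chords of equal length

Fix $p\in U$ and a unit vector $v\in T_pS$. Since $d\ge3$, there is a unit vector $w\in T_pS$ orthogonal to $v$. Put
$$
v(t)=v\cos t+w\sin t,\qquad k(t)=\langle Av(t),v(t)\rangle .
$$
By (4) and (5), the $2\pi$-periodic function $y(t)=\ell(p,v(t))$ solves the scalar equation
$$
\dot y=-\frac{\varepsilon c^2}{2s}\cdot\frac{y^2\,\dot k(t)}{|W(v(t),y)|}.
$$
Here $A$ is a fixed linear operator. So the right side is a smooth function of $(t,y)$ on the open set where $W(v(t),y)\ne0$. By (3), this set contains the graph of our solution.

Since $v(t+\pi)=-v(t)$, identity (2) shows that the equation is $\pi$-periodic in $t$. Hence $y(t+\pi)$ is also a solution. The difference $y(t+\pi)-y(t)$ takes opposite values at $t=0$ and $t=\pi$, so it vanishes somewhere. By uniqueness, the two solutions coincide. Using (2) and (4) once more, we obtain
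$$
\ell(p,-v)=\ell(p,v),\qquad \mu(p,-v)=\mu(p,v) \tag{7}
$$
for all $p\in U$ and all unit vectors $v\in T_pS$.

### Step 4. The principal curvatures

In (6), replace $v$ by $-v$, and accordingly $\gamma(t)$ by $\gamma(-t)$. By (7), the left side changes sign and the right side is unchanged. So both sides vanish, and
$$
\mu\equiv1 .
$$
Now (5) shows that
$$
C=\frac{2s}{\ell}-c^2k
$$
is constant on the unit sphere of $T_pS$.

Let $v$ be a principal direction at $p$ with principal curvature $k\ne0$. Then $Av=kv$, so $W=(\ell k-s)\big(v-\frac cs n\big)$ and
$$
1=|W|=\frac{|\ell k-s|}{s}.
$$
Since $\ell k\ne0$, this gives $\ell k=2s$. Hence $C=k-c^2k=s^2k$. Every nonzero principal curvature at $p$ therefore equals $C/s^2$. $\qquad\blacksquare$

## 3. Proof of Theorem 1

It remains to use the classical fact that a totally umbilic hypersurface of positive curvature is spherical. The textbook proof uses three derivatives, but the fact is known for $C^2$ surfaces; see Pauly [4], who credits Hartman. We include an argument for completeness.

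Let $P\subset S$ be the open set where all principal curvatures are positive. It is nonempty, since it contains any point of $S$ farthest from the origin. Let $V$ be a connected component of $P$. By Theorem 2, $A=\kappa I$ on $V$ for a continuous function $\kappa>0$.

Near a point of $V$, choose Cartesian coordinates in which $S$ is a graph over a box in the variables $x_1,\dots,x_{d-1}$. In these variables, the equation $dn=-\kappa I$ gives
$$
\frac{\partial n_i}{\partial x_j}=0\quad(i\ne j),\qquad \frac{\partial n_i}{\partial x_i}=-\kappa,\qquad 1\le i,j\le d-1 .
$$
So $n_i$ depends only on $x_i$, and hence so does $\kappa$. Taking $i=1$ and $i=2$ shows that $\kappa$ is locally constant. It is therefore constant on $V$.

By continuity, $A=\kappa I$ on the closure of $V$, so this closure lies in $P$ and equals $V$. Thus $V$ is open and closed in the connected set $S$, and $V=S$.

The map $p\mapsto p+n(p)/\kappa$ has zero differential on $S$, so it is constant. Hence $S$ lies in a sphere of radius $1/\kappa$. Being open and closed in that sphere, $S$ is the whole sphere. $\qquad\blacksquare$

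## 4. Remarks

**Sharpness of Theorem 2.** The word "nonzero" cannot be omitted. The unit circular cylinder in $\mathbb R^3$ has the Gutkin property for every $\delta$. A direct computation gives $2s/\ell=s^2+c^2k$ there, in agreement with Step 4. These chords have length at most $2/s$. Capping a long piece of the cylinder therefore gives a smooth convex body with the Gutkin property on an open set where the principal curvatures are $1$ and $0$.

**Relation to earlier ideas.** The relation $df=\mu\,dg$ is an elementary counterpart of Bialy's observation that the billiard map preserves the characteristics of the constant-angle hypersurface in phase space. He also differentiates the equations $f=g=0$, twice and along planar geodesics, in [2, Lemma 3.4]. Formula (6) and the nonvanishing of $W$ appear in Frenet notation in [1, §2.3], and [1, §2.4] applies uniqueness to a different differential equation, the one for the torsion. Step 3 uses the standard argument that a scalar periodic differential equation has no subharmonic solutions. The new ingredients are the turning equation (5), the symmetry (7) that it implies, and their combination in Step 4.

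## References

[1] M. Bialy, *Gutkin billiard tables in higher dimensions and rigidity*, Nonlinearity **31** (2018), 2281–2293. Section and theorem numbers refer to the preprint arXiv:1710.02919.

[2] M. Bialy, *Billiard characterization of spheres*, arXiv:1807.07712 (2018).

[3] E. Gutkin, *Capillary floating and the billiard ball problem*, J. Math. Fluid Mech. **14** (2012), 363–382.

[4] A. Pauly, *Flächen mit lauter Nabelpunkten*, Elem. Math. **63** (2008), 141–144.
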